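\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\pmatmed}{\textsf{PMatMed}}
\newcommand{\filter}{\textsf{Filter}}
\newcommand{\cost}{\mathrm{COST}}
\newcommand{\opt}{\mathrm{OPT}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\nxt}{next}

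\title{A Simple Bicriteria Approximation Algorithm\\ for Priority Matroid Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Priority Matroid Median problem one opens a set of facilities that is
independent in a given matroid. Each client $j$ must be served within its own
radius $r_j$, and the sum of opening and connection costs is to be minimized.
Bajpai and Chekuri obtained bicriteria $(21,12)$- and $(36,8)$-approximations,
where the first factor applies to the radii and the second to the cost. We give a
short, self-contained proof of their theorem, with the better factors $(5,9)$ and
$(7,8)$. The natural LP is rounded by one greedy pass over balls and one matroid
intersection. The same proof gives a $(3+\epsilon,O(1/\epsilon))$-approximation.
\end{abstract}

\section{Introduction}

A center-based clustering problem asks for a set $S$ of facilities that serves a
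set of clients well. Facilities $\F$ and clients $\mC$ lie in a metric space
$(\F\cup\mC,d)$, and client $j$ travels the distance
$d(j,S)=\min_{i\in S}d(i,j)$. In Matroid Median \cite{KKNSS}, the set $S$ must be
independent in a matroid on $\F$, and one minimizes the cost of opening $S$ plus
the total distance traveled. Priority Matroid Median ($\pmatmed$), introduced by
Bajpai and Chekuri \cite{BC}, also gives each client a radius $r_j$ and requires
$d(j,S)\le r_j$.

Deciding whether the radii can be met is already NP-hard, so they have to be
relaxed. We call a polynomial-time algorithm an
\emph{$(\alpha,\beta)$-approximation} if, unless it correctly reports
infeasibility, it returns an independent set $S$ with $d(j,S)\le\alpha r_j$ for
all $j$ and cost at most $\beta\cdot\opt$. Here $\opt$ is the optimum cost under
the original radii.

\subsection{Motivation and Related Work}

Client radii model individual fairness \cite{JKL} and go back to Plesn\'ik
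\cite{Ple}. The case of equal radii was studied for $k$-Median by Alamdari and
Shmoys \cite{AS} and for Matroid Median by Kamiyama \cite{Kam}. For arbitrary
radii, the main theorem of Bajpai and Chekuri \cite[Theorem~1]{BC} gives a
$(21,12)$-approximation and a $(36,8)$-approximation. Recent work still quotes
these bounds \cite{DKM}, and we know of no other proof of them.

Their proof extends Swamy's $8$-approximation for Matroid Median \cite{Swa}. It
moves demands to well-separated clients, finds a half-integral point of an
auxiliary polytope, clusters a second time, and rounds again. Two proxy objectives
are then compared by a case analysis. Without radii, other roundings are known.
That of Charikar and Li \cite{CL} has factor $9$. That of Krishnaswamy, Li and
Sandeep \cite{KLS} has factor $7.081$, and solves a sequence of LPs while updating
a family of disjoint balls.

\smallskip
\noindent{\bf Rounding across scales:} Two papers are closest to our proof. For
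Priority Matroid Center with outliers, Bajpai, Chakrabarty, Chekuri and Negahbani
\cite{BCCN} group the radii by powers of two and filter each group in order of
decreasing LP coverage, as in \cite{CGK}. They then use submodular flow to pack
paths of intersecting balls, and a geometric series gives the factor $9$ (see also
\cite{HLPST}). Etesami \cite{Ete} recently obtained a $(1+2e)$-approximation for
metric data placement, a special case of Matroid Median with no radii. He writes
the connection cost as the integral of the LP mass missing from balls, packs balls
greedily by mass at each scale, routes each facility's mass through the balls
containing it, and rounds the resulting circulation. We use these ideas, as well
as the shifted geometric grids of \cite{KLS,Ete}.

\subsection{Results and Technical Contribution}

\begin{theorem}\label{thm:main}
$\pmatmed$ admits a deterministic $(5,9)$-approximation and a deterministic
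$(7,8)$-approximation.
\end{theorem}

The $(7,8)$ bound alone implies both parts of \cite[Theorem~1]{BC}, and also the
$(9,8)$ bound proved there for equal radii. Changing one parameter of the
algorithm gives further trade-offs.

\begin{theorem}\label{thm:more}
$\pmatmed$ admits (a) a $(3+\epsilon,\,5+\epsilon+4/\epsilon)$-approximation for
every rational $\epsilon>0$, and (b) a $(6,\,1+6/\ln 3)$-approximation, where
$1+6/\ln 3<6.47$.
\end{theorem}

A radius factor below $3$ is NP-hard to achieve \cite{HS}. Part (a) approaches the
$(3,O(1))$ bound conjectured in \cite{BC}, but does not settle that conjecture.

Here is the idea. Suppose that the LP opens a total of $\mu\le1$ facilities in a
ball. We want a facility to open near that ball with probability at least $\mu$.
Balls with $\mu=1$ then give the radius bound, and summing over the balls around a
client gives the cost bound. We first discard balls greedily, so that any two
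remaining balls that meet have radii on different scales. Each remaining ball then
\emph{points} to one of its facilities, which is opened, or to a smaller ball that
it meets, or to itself, which means that it gives up. Matroid intersection lets us
choose the pointers so that the open facilities are independent and no two
pointers have the same target. Hence a ball that is pointed to by another ball has
not given up, and following pointers leads through shrinking balls to an open
facility.

What we add to \cite{BCCN,Ete} is a single greedy order on the balls of all
scales: by decreasing mass, capped at $1$, and then by increasing radius as in
\cite{Ple}. This order protects the radius constraints at no extra effort. It also
ensures that nothing points to a ball of mass $1$. Unit capacities therefore
suffice, and a matching takes the place of the layered network or submodular flow.
(Letting an unused vertex match itself is the classical way to encode disjoint
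paths as a matching; see \cite{IP}.) Compared with \cite{BC}, there is no modified
instance, no half-integral solution, no second clustering and no case analysis of
client pairs. From the literature we use only classical facts on matroid
polytopes.

\medskip
\noindent{\bf Organization:} Section~\ref{sec:prelim} sets up the matroid tool,
the LP and the greedy pass. Section~\ref{sec:alg} analyzes the rounding and
obtains $(5,9)$. Section~\ref{sec:eight} obtains $(7,8)$.
Section~\ref{sec:more}, which is not needed for Theorem~\ref{thm:main}, proves
Theorem~\ref{thm:more}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids and Matroid Intersection}

Matroids are given by independence oracles, and all input numbers are rational.
For a vector $z$ we write $z(X)=\sum_{e\in X}z(e)$. A matroid $\N$ on $V$ with
rank function $r_\N$ has the polytope
\[
\PP_\N=\{z\in\Rset_{\ge0}^V \mid z(X)\le r_\N(X)\text{ for all }X\subseteq V\},
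\]
over which one can separate in polynomial time \cite{GLS}.

\begin{fact}\label{fact:edmonds}
Let $\N_1,\N_2$ be matroids on one ground set. Every
$z\in\PP_{\N_1}\cap\PP_{\N_2}$ is a convex combination of characteristic vectors
of common independent sets \cite{Edm}. For rational $z$, such a combination can be
computed in polynomial time \cite[Theorem~6.5.11]{GLS}.
\end{fact}

We use this in the following form. An \emph{outcome} always means an outcome of
positive probability.

\begin{lemma}\label{lm:couple}
Let $\N$ be a matroid on $V$. Let $(p_A)_{A\in\K}$ be finitely many rational
probability distributions on $V$ whose sum $p=\sum_A p_A$ lies in $\PP_\N$. Then
there is a random map $\pi:\K\to V$ such that each $\pi(A)$ has distribution
$p_A$, and in every outcome $\pi$ is injective and $\pi(\K)$ is independent. The
outcomes can be listed in polynomial time.
\end{lemma}

\begin{proof}
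Define two matroids on $\K\times V$. A set of pairs is independent in $\N_1$ if
its first coordinates are distinct. It is independent in $\N_2$ if its second
coordinates are distinct and form an independent set of $\N$. (So $\N_2$ is $\N$
with every element replaced by parallel copies.) Let $z(A,v)=p_A(v)$. Then
$z\in\PP_{\N_1}$, since each $p_A$ sums to $1$. If $X\subseteq\K\times V$ has
projection $Y\subseteq V$, then $z(X)\le p(Y)\le r_\N(Y)=r_{\N_2}(X)$, so
$z\in\PP_{\N_2}$.

Fact~\ref{fact:edmonds} now gives a random common independent set with marginals
$z$. For each $A$ it contains at most one pair $(A,v)$, and one in expectation,
hence always exactly one. Set $\pi(A)=v$.
\end{proof}

\subsection{Priority Matroid Median}

As in \cite{BC}, we allow clients to have demands.

\begin{definition}[$\pmatmed$]
An instance consists of a finite metric space $(\F\cup\mC,d)$, a matroid
$\M=(\F,\I)$, opening costs $f_i\ge0$ for $i\in\F$, and radii $r_j\ge0$ and
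demands $a_j\ge0$ for $j\in\mC$. Among the sets $S\in\I$ with $d(j,S)\le r_j$ for
all $j$, we seek one minimizing
$\cost(S)=\sum_{i\in S}f_i+\sum_{j\in\mC}a_j\,d(j,S)$.
\end{definition}

\subsection{LP Relaxation}

We use the relaxation of \cite{BC}, in which $y_i$ opens facility $i$ and $x_{ij}$
assigns client $j$ to it.
\begin{align*}
\min\quad & \sum_i f_iy_i+\sum_{i,j}a_j\,x_{ij}\,d(i,j)\\
\text{s.t.}\quad & \textstyle\sum_i x_{ij}=1 && \forall j,\\
& 0\le x_{ij}\le y_i && \forall i,j,\\
& x_{ij}=0 && \forall i,j \text{ with } d(i,j)>r_j,\\
& y\in\PP_\M.
\end{align*}
The ellipsoid method solves this LP in polynomial time. If it is infeasible, so is
the instance. Otherwise fix an optimal solution $(x,y)$; its value is at most
$\opt$.

The \emph{ball} $B=B(j,s)$ is the set $\{i\in\F\mid d(i,j)\le s\}$, labeled with
its center $j$ and its radius $\rad(B)=s$. Balls with different labels count as
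different. Two balls \emph{meet} if they share a facility. The \emph{mass} of $B$
is $\mu(B)=\min\{1,y(B)\}$, and $B$ is \emph{full} if $\mu(B)=1$. Since
$\sum_{i\in B}x_{ij}$ is at most $1$ and at most $y(B)$, we have the following.

\begin{fact}\label{fact:mass}
For all $j$ and $s$, $\;1-\mu(B(j,s))\le\sum_{i:\,d(i,j)>s}x_{ij}$. In particular,
$B(j,r_j)$ is full.
\end{fact}

\subsection{Filtering}

The \emph{candidates} are the balls $B(j,d(i,j))$ with $d(i,j)\le r_j$. They are
nonempty, and there are at most $|\F||\mC|$ of them. The largest candidate
centered at $j$ has the same facilities as $B(j,r_j)$, so it is full.
Algorithm~\ref{alg:filter} keeps some of the candidates and gives each candidate
$B$ a kept representative $\rep(B)$. Its parameter is a function $h$ with
$h(s)\ge s$; the reader may think of $h(s)=2s$.

\begin{algorithm}[ht]
\caption{$\filter(h)$}\label{alg:filter}
\begin{algorithmic}[1]
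\State $\K\gets\emptyset$
\For{each candidate $B$, by decreasing mass, with ties broken by increasing radius}
  \If{$B$ meets some $A\in\K$ with $\rad(A)\le h(\rad(B))$}
    \State $\rep(B)\gets A$
  \Else
    \State add $B$ to $\K$ and set $\rep(B)\gets B$
  \EndIf
\EndFor
\State {\bf Return} $\K$, ordered by time of insertion
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:filter}
(a) Let $B$ be a candidate and $A=\rep(B)$. Then $A$ meets $B$,
$\mu(A)\ge\mu(B)$, and $\rad(A)\le h(\rad(B))$. If $B$ is full, then
$\rad(A)\le\rad(B)$.

(b) If $A,B\in\K$ meet and $A$ precedes $B$, then $h(\rad(B))<\rad(A)$ and $B$ is
not full.
\end{lemma}

\begin{proof}
Part (a) is trivial if $A=B$. Otherwise it follows from the test on line 3 and the
fact that $A$ was scanned before $B$. In (b), the inequality holds because $B$ was
kept. It implies $\rad(B)<\rad(A)$, so if $B$ were full it would have been scanned
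before $A$.
\end{proof}

\noindent{\bf Choosing $h$:} The analysis uses a second function $\la$, where
$\la(s)$ will bound the length of a chain of kept balls that starts at radius $s$.

\begin{definition}\label{def:adm}
A pair of nondecreasing functions $h,\la:\Rset_{\ge0}\to\Rset_{\ge0}$ is
\emph{admissible} if for all $s,t\ge0$ we have $h(s)\ge s$, $\la(s)\ge2s$, and
\[
h(t)<s\quad\Longrightarrow\quad 2s+\la(t)\le\la(s).
\]
\end{definition}

For example, $h(s)=2s$ and $\la(s)=4s$ are admissible.

\section{A $(5,9)$-approximation for Priority Matroid Median}\label{sec:alg}

Fix an admissible pair $(h,\la)$. Algorithm~\ref{alg:main} summarizes the
rounding. It is deterministic, and it runs in polynomial time for every $h$ that
we use.

\begin{algorithm}[ht]
\caption{Overview of the algorithm for $\pmatmed$}\label{alg:main}
\begin{algorithmic}[1]
\State Solve the LP and compute $\K=\filter(h)$.
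\State {\bf Stage 1:} Give each $A\in\K$ a distribution $p_A$ on $\F\cup\K$
(Section~\ref{sec:frac}).
\State {\bf Stage 2:} Obtain $\pi$ from Lemma~\ref{lm:couple}, and let
$S=\pi(\K)\cap\F$ (Section~\ref{sec:int}).
\State {\bf Return} the cheapest outcome of $S$.
\end{algorithmic}
\end{algorithm}

\subsection{Stage 1: Constructing Fractional Pointers}\label{sec:frac}

For $A\in\K$ and $i\in A$, let $\nxt(A,i)$ be the first ball of $\K$ after $A$
that contains $i$. If there is none, let $\nxt(A,i)$ be the facility $i$ itself.
Define a distribution $p_A$ on $\F\cup\K$ as follows.
\begin{itemize}
\item With probability $1-\mu(A)$, choose $A$ itself.
\item Otherwise draw $i\in A$ with probability proportional to $y_i$, and choose
$\nxt(A,i)$.
\end{itemize}
A given $i\in A$ is drawn with overall probability $y_i/\max\{1,y(A)\}\le y_i$.

Let $\N$ be the matroid on $\F\cup\K$ in which $X$ is independent when
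$X\cap\F\in\I$. Its polytope is $\PP_\N=\PP_\M\times[0,1]^\K$.

\begin{lemma}\label{lm:load}
The vector $p=\sum_{A\in\K}p_A$ satisfies $p(i)\le y_i$ for $i\in\F$ and
$p(B)\le1$ for $B\in\K$. Hence $p\in\PP_\N$.
\end{lemma}

\begin{proof}
A facility $i$ can be chosen only by the last ball of $\K$ containing it, so
$p(i)\le y_i$.

A ball $B$ receives $1-\mu(B)$ from itself. If $B$ is full, it meets no earlier
ball of $\K$ by Lemma~\ref{lm:filter}(b), so it receives nothing else. Suppose $B$
is not full. If $\nxt(A,i)=B$, then $i\in B$ and $A$ is the last ball of $\K$
before $B$ that contains $i$. So each $i\in B$ contributes at most $y_i$, and $B$
receives at most $y(B)=\mu(B)$ from the other balls.
\end{proof}

\subsection{Stage 2: Rounding the Pointers}\label{sec:int}

Apply Lemma~\ref{lm:couple} to $\N$ and the distributions $p_A$, and open
$S=\pi(\K)\cap\F$. Then $S\in\I$ in every outcome, and for all $i\in\F$ and
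$A\in\K$,
\begin{equation}\label{eq:marg}
\Pr[i\in S]=p(i)\le y_i,\qquad \Pr[\pi(A)=A]=1-\mu(A).
\end{equation}

\begin{lemma}\label{lm:chain}
In every outcome, if $\pi(A)\ne A$ then $d(i,S)\le\la(\rad(A))$ for all $i\in A$.
\end{lemma}

\begin{proof}
We use induction from the last ball of $\K$ to the first. Any two facilities of
$A$ are within distance $2\rad(A)$. If $\pi(A)$ is a facility, it lies in
$A\cap S$, and so $d(i,S)\le2\rad(A)\le\la(\rad(A))$.

Otherwise $\pi(A)$ is a later ball $B$ that shares a facility $i'$ with $A$. Since
$\pi$ is injective, $\pi(B)\ne B$. By induction, Lemma~\ref{lm:filter}(b) and
admissibility,
\[
d(i,S)\le d(i,i')+d(i',S)\le2\rad(A)+\la(\rad(B))\le\la(\rad(A)).\qedhere
\]
\end{proof}

\subsection{Cost and Radius Analysis}

\begin{theorem}\label{thm:round}
Let $g(s)=s+\la(h(s))$. In every outcome, $d(j,S)\le r_j+\la(r_j)$ for all
$j\in\mC$. Moreover,
\begin{equation}\label{eq:cost}
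\E[\cost(S)]\le\sum_i f_iy_i+\sum_{i,j}a_j\,x_{ij}\,g(d(i,j)).
\end{equation}
\end{theorem}

\begin{proof}
Fix a client $j$. Let $s_1<\dots<s_m\le r_j$ be the radii of the candidates
centered at $j$. Let $A_q=\rep(B(j,s_q))$, and let $X_q$ be the indicator of the
event $\pi(A_q)=A_q$. Since $A_q$ meets $B(j,s_q)$, Lemmas~\ref{lm:chain}
and~\ref{lm:filter}(a) give
\begin{equation}\label{eq:hit}
X_q=0\quad\Longrightarrow\quad d(j,S)\le s_q+\la(\rad(A_q))\le g(s_q).
\end{equation}

\emph{Radius.} The ball $B(j,s_m)$ is full. By Lemma~\ref{lm:filter}(a), $A_m$ is
full and $\rad(A_m)\le s_m\le r_j$. So $X_m=0$ in every outcome, and
\eqref{eq:hit} gives $d(j,S)\le r_j+\la(r_j)$.

\emph{Cost.} Apply \eqref{eq:hit} to the first $q$ with $X_q=0$. As $g$ is
nondecreasing, we get
\begin{equation}\label{eq:lin}
d(j,S)\le g(s_1)+\sum_{q<m}\bigl(g(s_{q+1})-g(s_q)\bigr)X_q.
\end{equation}
By \eqref{eq:marg}, Lemma~\ref{lm:filter}(a) and Fact~\ref{fact:mass},
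$\E[X_q]=1-\mu(A_q)\le\sum_{i:\,d(i,j)>s_q}x_{ij}$. Since $\sum_i x_{ij}=1$,
\[
\E[d(j,S)]\le\sum_i x_{ij}\Bigl(g(s_1)+
\sum_{q<m:\ s_q<d(i,j)}\bigl(g(s_{q+1})-g(s_q)\bigr)\Bigr)
=\sum_i x_{ij}\,g(d(i,j)).
\]
The inner sum telescopes because $x_{ij}>0$ implies
$d(i,j)\in\{s_1,\dots,s_m\}$. Multiply by $a_j$, sum over $j$, and add the
expected opening cost, which is at most $\sum_i f_iy_i$ by \eqref{eq:marg}.
\end{proof}

The set returned by Algorithm~\ref{alg:main} costs at most $\E[\cost(S)]$. With
$h(s)=2s$ and $\la(s)=4s$ we have $r_j+\la(r_j)=5r_j$ and $g(s)=9s$. This proves
the $(5,9)$ bound of Theorem~\ref{thm:main}.

\begin{remark}
The convex decomposition can be avoided. The opening cost and the bounds
\eqref{eq:lin}, weighted by the demands, add up to an affine function of the
indicators of the pairs $(A,\pi(A))$. One weighted matroid intersection minimizes
it over the common independent sets of size $|\K|$ that use only pairs $(A,v)$
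with $p_A(v)>0$. Lemma~\ref{lm:chain}, the radius bound and \eqref{eq:lin} hold
for every such set, and the minimum is at most the right side of \eqref{eq:cost}.
\end{remark}

\section{A $(7,8)$-approximation for Priority Matroid Median}\label{sec:eight}

To bring the cost factor down to $8$, we let $h$ round up to a geometric grid. For
$b\in\{1,3\}$ and $s>0$, let $h_b(s)$ be the smallest number of the form
$b\cdot2^\ell$, $\ell\in\Zset$, that is at least $s$. Set $h_b(0)=0$ and
$\la_b(s)=2s+2h_b(s)$.

\begin{lemma}\label{lm:grid}
Both pairs $(h_b,\la_b)$ are admissible, and $h_1(s)+h_3(s)\le\frac72s$ for all
$s\ge0$.
\end{lemma}

\begin{proof}
If $h_b(t)<s$, then $h_b(t)<h_b(s)$, and hence $h_b(t)\le h_b(s)/2$. Therefore
$\la_b(t)\le4h_b(t)\le2h_b(s)=\la_b(s)-2s$. The other conditions of
Definition~\ref{def:adm} are immediate.

The inequality is trivial for $s=0$ and invariant under doubling $s$, so assume
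$2<s\le4$. Its left side is $4+3$ when $2<s\le3$, and $4+6$ when $3<s\le4$. In
both cases this is at most $\frac72s$.
\end{proof}

Run Algorithm~\ref{alg:main} with $h_1$ and with $h_3$, and return the cheaper
solution. Since $h_b(s)\le2s$, Theorem~\ref{thm:round} shows that both solutions
serve each client $j$ within $r_j+\la_b(r_j)\le7r_j$. Since
$h_b(h_b(s))=h_b(s)$, the function $g$ of that theorem is $g_b(s)=s+4h_b(s)$, and
\[
\tfrac12\bigl(g_1(s)+g_3(s)\bigr)=s+2\bigl(h_1(s)+h_3(s)\bigr)\le8s.
\]
Averaging \eqref{eq:cost} over the two runs, the cheaper solution costs at most
\[
\sum_i f_iy_i+8\sum_{i,j}a_j\,x_{ij}\,d(i,j)\le8\cdot\opt.
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Tighter Radius and Cost Guarantees}\label{sec:more}

Both parts of Theorem~\ref{thm:more} follow from Theorem~\ref{thm:round} with
other admissible pairs.

\begin{proof}[Proof of Theorem~\ref{thm:more}(a)]
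Let $\la(s)=(2+\epsilon)s$ and $h(s)=\la(s)/\epsilon$. If $h(t)<s$ then
$\la(t)<\epsilon s=\la(s)-2s$, so the pair is admissible. The radius factor is
$3+\epsilon$, and the cost factor is
$1+(2+\epsilon)^2/\epsilon=5+\epsilon+4/\epsilon$.
\end{proof}

Part (b) is the calculation behind Etesami's factor $1+2e$ \cite{Ete}, with base
$3$ in place of $e$ to keep the numbers rational.

\begin{proof}[Proof of Theorem~\ref{thm:more}(b)]
For $b>0$, let $h$ round up to the grid $\{b\cdot3^\ell\mid\ell\in\Zset\}$, with
$h(0)=0$, and let $\la(s)=2s+h(s)$. If $h(t)<s$ then $\la(t)\le3h(t)\le h(s)$, so
the pair is admissible. We have $r_j+\la(r_j)\le6r_j$ and $g(s)=s+3h(s)$.

Let $b=3^u$ with $u$ uniform in $[0,1)$. For $s>0$, $\log_3(h(s)/s)$ is then
uniform in $[0,1)$, so $h(s)$ has mean $2s/\ln3$. Hence for some $b$ the right
side of \eqref{eq:cost} is at most $(1+6/\ln3)\cdot\opt$. Decreasing $b$ until the
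grid first contains a positive distance $d(i,j)$ increases none of the values
$h(d(i,j))$. So it suffices to try each positive $d(i,j)$ as $b$. If there is
none, any $b$ will do.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Alamdari and D.~Shmoys. A bicriteria approximation algorithm for
the $k$-center and $k$-median problems. In \emph{WAOA}, 2017.

\bibitem{BCCN} T.~Bajpai, D.~Chakrabarty, C.~Chekuri, and M.~Negahbani. Revisiting
priority $k$-center: Fairness and outliers. In \emph{ICALP}, 2021.
arXiv:2103.03337.

\bibitem{BC} T.~Bajpai and C.~Chekuri. Bicriteria approximation algorithms for
priority matroid median. In \emph{APPROX/RANDOM}, 2023. arXiv:2210.01888.

\bibitem{CGK} D.~Chakrabarty, P.~Goyal, and R.~Krishnaswamy. The non-uniform
$k$-center problem. In \emph{ICALP}, 2016.

\bibitem{CL} M.~Charikar and S.~Li. A dependent LP-rounding approach for the
$k$-median problem. In \emph{ICALP}, 2012.

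\bibitem{DKM} R.~Dabas, S.~Khuller, and M.~Maiti. Individually fair facility
location. arXiv:2611.16138, 2026.

\bibitem{Edm} J.~Edmonds. Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon
and Breach, 1970.

\bibitem{Ete} S.~R. Etesami. An improved $(1+2e)$-approximation algorithm for
metric data placement. arXiv:2611.13224, 2026.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric
Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HLPST} D.~G. Harris, S.~Li, T.~Pensyl, A.~Srinivasan, and K.~Trinh.
Approximation algorithms for stochastic clustering. \emph{J. Mach. Learn. Res.},
20, 2019. arXiv:1809.02271.

\bibitem{HS} D.~S. Hochbaum and D.~B. Shmoys. A unified approach to approximation
algorithms for bottleneck problems. \emph{J. ACM}, 33(3), 1986.

\bibitem{IP} A.~W. Ingleton and M.~J. Piff. Gammoids and transversal matroids.
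\emph{J. Combin. Theory Ser. B}, 15, 1973.

\bibitem{JKL} C.~Jung, S.~Kannan, and N.~Lutz. Service in your neighborhood:
Fairness in center location. In \emph{FORC}, 2020.

\bibitem{Kam} N.~Kamiyama. The distance-constrained matroid median problem.
\emph{Algorithmica}, 82, 2020.

\bibitem{KKNSS} R.~Krishnaswamy, A.~Kumar, V.~Nagarajan, Y.~Sabharwal, and
B.~Saha. The matroid median problem. In \emph{SODA}, 2011.

\bibitem{KLS} R.~Krishnaswamy, S.~Li, and S.~Sandeep. Constant approximation for
$k$-median and $k$-means with outliers via iterative rounding. In \emph{STOC},
2018. arXiv:1711.01323.

\bibitem{Ple} J.~Plesn\'ik. A heuristic for the $p$-center problem in graphs.
\emph{Discrete Appl. Math.}, 17(3), 1987.

\bibitem{Swa} C.~Swamy. Improved approximation algorithms for matroid and knapsack
median problems and applications. \emph{ACM Trans. Algorithms}, 12(4), 2016.
arXiv:1310.7834.

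\end{thebibliography}

\end{document}
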